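\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\RZ}{\mathbb R \mathcal Z}
\newcommand{\DS}{(\underline{D}, \underline{S})^K}
\newcommand{\XdX}{(\underline{X}, \partial \underline{X})^K}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\re}{Re}

\title[Polyhedral products as smooth hypersurfaces]{Polyhedral products of disks and spheres as smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

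\begin{document}

\begin{abstract}
    We prove that a polyhedral product of disks and spheres is homeomorphic to a smooth hypersurface of a Euclidean space as soon as it is a topological manifold.
    This strengthens the theorem of Choi and Jang that such a manifold has a stably parallelizable smooth structure, and the codimension is the smallest possible.
    We extend the result to polyhedral products of compact smooth manifolds and their boundaries.
    We also show that every equivariant smooth structure on a moment-angle manifold or a real moment-angle manifold embeds in codimension one, and we determine which polyhedral products of disks and spheres are parallelizable.
\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex $K$ on $[m] = \{1, \dots, m\}$ singles out a subspace of any product of $m$ pairs of spaces.
For pairs $(\underline{X}, \underline{A}) = \{(X_i, A_i)\}_{i=1}^m$, this subspace is the \emph{polyhedral product}
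$$
    (\underline{X}, \underline{A})^K = \Bigl\{ x \in \prod_{i=1}^m X_i \Bigm| \{ i \mid x_i \notin A_i \} \in K \Bigr\}
$$
of Bahri, Bendersky, Cohen and Gitler~\cite{BBCG}.
The underlines are dropped when all the pairs are equal.
The best known cases are the \emph{moment-angle complex} $\cZ_K = (D^2, S^1)^K$ and the \emph{real moment-angle complex} $\RZ_K = (D^1, S^0)^K$ of toric topology~\cite{BP, DJ}.

More generally, for positive integers $d_1, \dots, d_m$, let $\DS$ be the polyhedral product of the pairs $(D^{d_i}, S^{d_i-1})$.
Its dimension is
$$
    N = n + \sum_{i=1}^m (d_i - 1), \quad \text{where } n = \dim K + 1.
$$
The complex $K$ is a \emph{generalized homology sphere} if, for each face $\sigma$ including the empty one, the link of $\sigma$ has the integral homology of $S^{n-1-|\sigma|}$.
By a theorem of Cai~\cite[Theorem~2.3 and Proposition~2.9]{Cai}, the space $\DS$ is a topological manifold exactly when $K$ is a generalized homology sphere which, in the case $N = n \geq 3$, is simply connected.

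The smooth topology of these manifolds was first understood under convexity assumptions.
For polytopal $K$, both $\cZ_K$ and $\RZ_K$ are transverse intersections of quadrics, so they embed in a Euclidean space in codimension $m-n$ with trivial normal bundle~\cite{BM, BP}.
Panov and Ustinovsky~\cite{PU} smoothed $\cZ_K$ when $K$ comes from a complete simplicial fan, and they raised the problem for the other spheres.
For several special families, $\cZ_K$ is known to be a connected sum of products of spheres~\cite{GL, KP}, and then it is a hypersurface.
In general its topology is far more complicated; for instance, its homology can have arbitrary torsion~\cite{BM}.

Choi and Jang~\cite[Theorem~3.2]{CJ} recently solved the smoothing problem.
They showed that $\DS$ has a smooth structure with stably trivial tangent bundle whenever it is a topological manifold.
By Hirsch's theorem~\cite{HirschImm}, this amounts to a two-sided immersion in $\R^{N+1}$.
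An embedding is a stronger requirement: $\R P^3$ is parallelizable, but it does not embed in~$\R^4$.
Our main result is that an embedding always exists.

\begin{maintheorem}\label{thm:main}
    Let $K$ be a simplicial complex on $[m]$, and let $d_1, \dots, d_m \geq 1$.
    If $\DS$ is a topological manifold, then it is homeomorphic to a smooth hypersurface of~$\R^{N+1}$.
\end{maintheorem}

No closed $N$-manifold embeds in $\R^N$, so the codimension cannot be lowered.
To our knowledge, Theorem~\ref{thm:main} is new even for polytopal $K$.
Its proof does not rely on the theorem of Choi and Jang, which it implies.
The key step is an explicit open embedding of $\DS \times \R$ in the product of the open cone on $K$ with a Euclidean space.
This embedding exists for every $K$, and the disks can be replaced by other manifolds.

\begin{maintheorem}\label{thm:general}
    Let $X_1, \dots, X_m$ be compact smooth manifolds with nonempty boundaries, and put $d_i = \dim X_i$.
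    Assume that $M = \XdX$ is a topological manifold.
    \begin{enumerate}
        \item There is a smooth structure on $M$ whose tangent bundle is stably isomorphic to the restriction of the tangent bundle of $\prod_{i} X_i$.
        \item Let $k \geq 0$. If every $X_i$ embeds smoothly in $\R^{d_i+k}$ with trivial normal bundle, then $M$ is homeomorphic to a smooth submanifold of $\R^{N+k+1}$ with trivial normal bundle.
    \end{enumerate}
\end{maintheorem}

The codimension in (2) does not grow with $m$.
We show in Lemma~\ref{lem:local} that Cai's criterion also decides when $\XdX$ is a topological manifold.

A smooth structure on $\cZ_K$ or $\RZ_K$ is \emph{equivariant} if it makes the coordinate action of $T^m$ or $(\Z_2)^m$ smooth.
The structures given by quadrics and by fans are of this kind.
Equivariant smooth structures exist precisely when all links of $K$ are homeomorphic to spheres~\cite{CJ, Davis}, and all of them are stably parallelizable~\cite[Theorem~4.1]{CJ}.
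We strengthen the last statement as well.

\begin{maintheorem}\label{thm:equi}
    With any equivariant smooth structure, $\cZ_K$ embeds smoothly in $\R^{m+n+1}$, and $\RZ_K$ embeds smoothly in~$\R^{n+1}$.
\end{maintheorem}

Equivariance cannot be dropped here.
In Example~\ref{ex:exotic} we find a smooth structure on a moment-angle manifold that is not even stably parallelizable.

Our last result decides when the tangent bundle is trivial without stabilization.

\begin{maintheorem}\label{thm:par}
    Let $M = \DS$ carry a stably parallelizable smooth structure.
    If $K$ is the boundary of a simplex, then $M$ is homeomorphic to $S^N$, and it is parallelizable if and only if $N \in \{1,3,7\}$.
    For every other $K$, the manifold $M$ is parallelizable if and only if $\chi(M) = 0$.
\end{maintheorem}

In particular, every moment-angle manifold other than a sphere has a parallelizable smooth structure, and so does every odd-dimensional real moment-angle manifold other than a sphere.
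For even $N$, Theorem~\ref{thm:par} is a special case of a classical criterion.
The new point is the vanishing of the Kervaire semicharacteristic for odd~$N$.

All simplicial complexes in this paper are finite, and every element of $[m]$ is a vertex of $K$.
When we say that a polyhedral product is a manifold, we mean a manifold without boundary.

\noindent\textbf{Statement on the Use of AI.}
The proofs and the text of this paper were produced by an AI system.

\section{Open embeddings of polyhedral products}

An \emph{open embedding} is a homeomorphism onto an open subset.
It is \emph{smooth} or \emph{PL} if it is a diffeomorphism or a PL homeomorphism onto its image.

It is classical that a product of spheres is a hypersurface: one applies the open embedding $S^p \times \R \to \R^p \times \R$ to each factor in turn, using the same copy of $\R$ every time.
The next lemma adapts this trick to pairs.

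\begin{lemma}\label{lem:exchange}
    Let $W$ be a space, and let $(X_i, A_i)$ and $(Y_i, B_i)$ be pairs of spaces for $i \in [m]$.
    Assume that there are open embeddings
    $$
        \varphi_i \colon X_i \times W \longrightarrow Y_i \times W \quad \text{with} \quad \varphi_i^{-1}(B_i \times W) = A_i \times W.
    $$
    Then there is an open embedding $(\underline{X}, \underline{A})^K \times W \to (\underline{Y}, \underline{B})^K \times W$.
    It is PL if $W$ is a polyhedron, the pairs are polyhedral pairs, and the maps $\varphi_i$ are PL.
\end{lemma}
\begin{proof}
    For $0 \leq i \leq m$, put
    $$
        P_i = Y_1 \times \dots \times Y_i \times X_{i+1} \times \dots \times X_m \times W.
    $$
    Let $\Phi_i \colon P_{i-1} \to P_i$ apply $\varphi_i$ to the $i$th coordinate and the last coordinate, and leave the others unchanged.
    Each $\Phi_i$ is an open embedding, and hence so is $\Phi = \Phi_m \circ \dots \circ \Phi_1$.

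    Suppose that $\Phi(x, w) = (y, w')$.
    The $i$th coordinate is changed only by $\Phi_i$, so $x_i \in A_i$ if and only if $y_i \in B_i$.
    Therefore,
    $$
        \Phi^{-1}\bigl( (\underline{Y}, \underline{B})^K \times W \bigr) = (\underline{X}, \underline{A})^K \times W.
    $$
    The restriction of an open embedding to the preimage of a subspace is an open embedding in that subspace.
    If the maps $\varphi_i$ are PL, then so are $\Phi$ and this restriction.
\end{proof}

When the pairs are manifolds with their boundaries and $W = \R^k$, the condition on $\varphi_i^{-1}$ holds for every open embedding.

We give each smooth manifold the PL structure of a smooth triangulation.
By Whitehead's uniqueness theorem~\cite[Section~10]{Munkres}, a diffeomorphism between smooth manifolds, possibly noncompact and with boundary, is homotopic to a PL homeomorphism.
Hence, a smooth open embedding is homotopic to a PL open embedding with the same image.
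The PL structures will be needed only when $N \leq 4$.
We write $\R^d_+ = [0, \infty) \times \R^{d-1}$.

\begin{lemma}\label{lem:graph}
    Let $X$ be a compact smooth $d$-manifold with nonempty boundary.
    \begin{enumerate}
        \item There is a PL open embedding $X \times \R \to [0, \infty) \times \Int X$ whose second component, as a map to $X$, is homotopic to the projection.
        \item If $X$ embeds smoothly in $\R^{d+k}$ with trivial normal bundle, then there is a PL open embedding $X \times \R^{k+1} \to \R^d_+ \times \R^{k+1}$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    It suffices to find smooth open embeddings.
    Let $X' \subset \Int X$ be the copy of $X$ obtained by pushing $X$ inward along a collar.
    Choose a smooth function $f$ on $\Int X$ that has $0$ as a regular value and satisfies $X' = f^{-1}[0, \infty)$.
    Then $0$ is a regular value of the function $(y, x) \mapsto y - f(x)$ on $[0, \infty) \times \Int X$, and also of its restriction to the boundary.
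    Hence, its zero set is a neat submanifold of codimension one with trivial normal bundle.
    This zero set is the graph of $f|_{X'}$, so it is diffeomorphic to $X$.
    A tubular neighborhood of it~\cite[Section~4.6]{HirschBook} gives~(1).

    Under the assumption of (2), a tubular neighborhood gives a smooth open embedding $\Int X \times \R^k \to \R^{d+k}$.
    Together with (1), we obtain
    $$
        X \times \R \times \R^k \longrightarrow [0, \infty) \times \Int X \times \R^k \longrightarrow [0, \infty) \times \R^{d+k} = \R^d_+ \times \R^{k+1},
    $$
    as required.
\end{proof}

\begin{example}
    For the disk and $k = 0$, a smooth open embedding as in (2) is
    $$
        D^d \times \R \longrightarrow [0, \infty) \times \R^d = \R^d_+ \times \R, \qquad (x, t) \longmapsto \bigl( e^t (1 - |x|^2),\ e^t x \bigr).
    $$
    Its image is the complement of the origin.
\end{example}

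The polyhedral product $C(K) = ([0, \infty), \{0\})^K$ is the open cone on $K$.
The polyhedral product of the half-spaces $(\R^{d_i}_+, \partial \R^{d_i}_+)$ is the $N$-dimensional polyhedron
$$
    E = C(K) \times \R^{N-n}.
$$

\begin{proposition}\label{prop:open}
    Let $K$ be any simplicial complex on $[m]$, and let $X_i$ be a compact smooth $d_i$-manifold with nonempty boundary for $i \in [m]$.
    Put $M = \XdX$.
    \begin{enumerate}
        \item There is a PL open embedding $M \times \R^m \to C(K) \times \prod_i \Int X_i$ whose second component, as a map to $\prod_i X_i$, is homotopic to $(x, t) \mapsto x$.
        \item If every $X_i$ embeds smoothly in $\R^{d_i+k}$ with trivial normal bundle, then there is a PL open embedding $M \times \R^{k+1} \to E \times \R^{k+1}$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    The polyhedral product of the manifolds $X_i \times \R$ with their boundaries is $M \times \R^m$.
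    That of the manifolds $[0, \infty) \times \Int X_i$ with their boundaries is $C(K) \times \prod_i \Int X_i$.
    Apply Lemma~\ref{lem:exchange}, with $W$ a point, to the maps of Lemma~\ref{lem:graph}(1).
    The resulting map is a restriction of their product, and this proves (1).
    For (2), apply Lemma~\ref{lem:exchange}, with $W = \R^{k+1}$, to the maps of Lemma~\ref{lem:graph}(2).
\end{proof}

\section{Smooth hypersurfaces}

In this section, $X_i$, $M$ and $E$ are as in Proposition~\ref{prop:open}.
We first identify $E$.
The reduction to PL spheres in low dimensions is the same as in~\cite{CJ}.

\begin{lemma}\label{lem:local}
    The following conditions are equivalent.
    \begin{enumerate}
        \item $M$ is a topological manifold.
        \item $E$ is homeomorphic to $\R^N$.
        \item $\DS$ is a topological manifold.
    \end{enumerate}
    If they hold and $N \leq 4$, then $C(K)$ is PL homeomorphic to $\R^n$, and $M$ is a PL manifold.
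\end{lemma}
\begin{proof}
    Let $x \in M$.
    For each $i$, choose a PL open embedding of a neighborhood of $x_i$ in $\R^{d_i}_+$.
    By Lemma~\ref{lem:exchange} with $W$ a point, these charts give a PL open embedding of a neighborhood of $x$ in $E$.
    Hence, (2) implies (1).

    Assume (1).
    If we take $x \in \prod_i \partial X_i$, then we can arrange that $x$ is sent to the origin.
    Thus, the origin has a bounded open neighborhood $O$ in $E$ that is homeomorphic to $\R^N$.
    The set $E$ is invariant under multiplication by positive scalars.
    For a large $\lambda$, it is the union of the increasing sequence $O \subset \lambda O \subset \lambda^2 O \subset \cdots$.
    An increasing union of open $N$-cells is an open $N$-cell~\cite{Brown}, so (2) holds.
    Condition (2) involves only $K$ and the numbers $d_i$.
    Taking $X_i = D^{d_i}$, we see that it is also equivalent to (3).

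    Now assume that the conditions hold and $N \leq 4$.
    By Cai's criterion, $K$ is a generalized homology sphere.
    If $n \leq 3$, then $\dim K \leq 2$, and so $K$ is a PL sphere.
    Otherwise $n = N = 4$, and $K$ is a simply connected closed PL $3$-manifold.
    It is again a PL sphere, by the Poincar\'e conjecture~\cite{MT} and the uniqueness of PL structures in dimension three~\cite{Moise}.
    Hence, $C(K)$ is PL homeomorphic to $\R^n$, and the charts above show that $M$ is a PL manifold.
\end{proof}

We remove Euclidean factors with the product structure theorem.
Its topological case is due to Kirby and Siebenmann~\cite[Essay~I, Theorems~4.1 and~5.1]{KS}.
Its PL case is the Cairns--Hirsch theorem, which has no restriction on the dimension~\cite[Part~I]{HM}.

\begin{theorem}[Product structure theorem]\label{thm:product}
    Let $Y$ be a closed topological manifold, and let $\Theta$ be a smooth structure on $Y \times \R^s$.
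    Assume either that $\dim Y \geq 5$, or that $Y$ is a PL manifold and $\Theta$ is compatible with the product PL structure.
    Then there are a smooth structure on $Y$ and a diffeomorphism from the smooth product $Y \times \R^s$ to $(Y \times \R^s, \Theta)$ that is homotopic to the identity.
\end{theorem}

\begin{proposition}\label{prop:smoothing}
    Assume that $M$ is a topological manifold.
    Let $V$ be a smooth manifold without boundary, and let $\Phi \colon M \times \R^s \to E \times V$ be a PL open embedding.
    Then there are a smooth structure on $M$ and a smooth open embedding $M \times \R^s \to \R^N \times V$ whose second component is homotopic to that of $\Phi$.
\end{proposition}
\begin{proof}
    By Lemma~\ref{lem:local}, there is a homeomorphism $h \colon E \to \R^N$, which we take to be PL if $N \leq 4$.
    Let $\Theta$ be the pullback of the smooth structure of $\R^N \times V$ along the open embedding $(h \times \mathrm{id}) \circ \Phi$.
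    If $N \leq 4$, then $M$ is a PL manifold and this embedding is PL, so $\Theta$ is compatible with the product PL structure.
    Thus, Theorem~\ref{thm:product} applies for every $N$.
    Composing its diffeomorphism with $(h \times \mathrm{id}) \circ \Phi$ gives the required embedding.
\end{proof}

The first two main theorems now follow.

\begin{theorem}[Theorem~\ref{thm:main}]
    If $\DS$ is a topological manifold, then it is homeomorphic to a smooth hypersurface of $\R^{N+1}$.
\end{theorem}
\begin{proof}
    Put $M = \DS$.
    Since $D^{d_i} \subset \R^{d_i}$, Proposition~\ref{prop:open}(2) with $k = 0$ gives a PL open embedding $M \times \R \to E \times \R$.
    By Proposition~\ref{prop:smoothing}, there are a smooth structure on $M$ and a smooth open embedding $M \times \R \to \R^{N+1}$.
    The image of $M \times \{0\}$ is a smooth hypersurface.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:general}]
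    If $M = \XdX$ is a topological manifold, then it has a smooth structure whose tangent bundle is stably the restriction of that of $\prod_i X_i$.
    If, in addition, every $X_i$ embeds smoothly in $\R^{d_i+k}$ with trivial normal bundle, then $M$ is homeomorphic to a smooth submanifold of $\R^{N+k+1}$ with trivial normal bundle.
\end{theorem}
\begin{proof}
    Put $V = \prod_i \Int X_i$ and $s = m + N - n$.
    Multiplying the map of Proposition~\ref{prop:open}(1) by the identity of $\R^{N-n}$, we get a PL open embedding $M \times \R^s \to E \times V$.
    Proposition~\ref{prop:smoothing} gives a smooth structure on $M$ and a smooth open embedding $M \times \R^s \to \R^N \times V$.
    Its differential along $M \times \{0\}$ is a stable isomorphism between $TM$ and the pullback of $TV$ by a map $M \to V$.
    This map is homotopic in $\prod_i X_i$ to the inclusion, which proves the first assertion.

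    For the second assertion, apply Proposition~\ref{prop:smoothing} with $V = \R^{k+1}$ to the map of Proposition~\ref{prop:open}(2).
    We get a smooth open embedding $M \times \R^{k+1} \to \R^{N+k+1}$, and the image of $M \times \{0\}$ has trivial normal bundle.
\end{proof}

\begin{remark}
    The hypersurface in Theorem~\ref{thm:main} bounds a compact domain of $\R^{N+1}$.
    Hence, with this smooth structure, $\DS$ bounds a parallelizable manifold, and it is framed null-cobordant.
    Its oriented cobordism class was shown to vanish in~\cite[Remark~3.3]{CJ}.
\end{remark}

\section{Embeddings of equivariant smooth structures}

The product structure theorem does not let us prescribe the smooth structure, so Theorem~\ref{thm:equi} needs another argument.
We describe the manifold by equations that imitate the quadrics of the polytopal case~\cite[Section~6.1]{BP}, and then we perturb them.

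Let $(M, G, \F)$ be $(\cZ_K, T^m, \C)$ or $(\RZ_K, \{\pm 1\}^m, \R)$, and fix an equivariant smooth structure on $M$.
Put $d = \dim_\R \F$, so that $N = n + (d-1)m$.
For $\sigma \subseteq [m]$, we denote by $G_\sigma$ the product of the factors $G_i$ of $G$ with $i \in \sigma$.
The passage from the following local form to a manifold with corners is standard; compare~\cite{Davis, Wiemeler}.

\begin{lemma}\label{lem:slice}
    Let $x \in M$, and put $\sigma = \{ i \mid x_i = 0 \}$.
    Then an invariant open neighborhood of $x$ is equivariantly diffeomorphic to
    $$
        \F^\sigma \times G_{[m] \setminus \sigma} \times \R^{n - |\sigma|},
    $$
    where $G$ acts coordinatewise on the first two factors and trivially on the last, and $x$ corresponds to $(0, 1, 0)$.
\end{lemma}
\begin{proof}
    The stabilizer of $x$ is $G_\sigma$.
    By the slice theorem, $x$ has an invariant neighborhood $V \times G_{[m] \setminus \sigma}$ for a real representation $V$ of $G_\sigma$.
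    The generalized homology sphere $K$ is pure.
    Hence, for $\tau \subseteq \sigma$, the fixed set of $G_\tau$ in $M$ is a finite union of products of disks and spheres, each of dimension $N - d|\tau|$.
    It follows that the fixed subspace of $G_\tau$ has codimension $d|\tau|$ in $V$.

    Decompose $V$ into irreducible summands.
    The nontrivial ones have dimension $d$.
    Taking $\tau = \sigma$, we see that there are $|\sigma|$ of them.
    Taking $\tau = \{i\}$, we see that each $G_i$ with $i \in \sigma$ acts nontrivially on exactly one.
    Since these groups generate $G_\sigma$, this is a bijection between $\sigma$ and the nontrivial summands.
    The group $G_i$ acts freely outside its fixed set, so its summand is the standard representation $\F$.
    Finally, the trivial part of $V$ has dimension $N - (d-1)(m - |\sigma|) - d|\sigma| = n - |\sigma|$.
\end{proof}

\begin{lemma}\label{lem:equations}
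    There are a smooth $n$-manifold $U$ homeomorphic to $C(K)$, smooth functions $f_1, \dots, f_m$ on $U$, and a smooth embedding $\iota \colon M \to U \times \F^m$ such that the map
    $$
        F \colon U \times \F^m \longrightarrow \R^m, \qquad F_i(q, z) = |z_i|^2 - f_i(q),
    $$
    vanishes on $\iota(M)$ and is a submersion at every point of $\iota(M)$.
\end{lemma}
\begin{proof}
    We write $(v, g, y)$ for the coordinates in a chart of Lemma~\ref{lem:slice}.
    By Schwarz's theorem~\cite{Schwarz}, the invariant smooth functions in such a chart are the smooth functions of $y$ and of $|v_i|^2$ for $i \in \sigma$.
    Hence, $Q = M/G$ is a compact smooth manifold with corners, with charts $[0, \infty)^\sigma \times \R^{n-|\sigma|}$.
    Let $\pi \colon M \to Q$ be the orbit map.
    As a space, $Q$ is $([0,1], \{1\})^K$, which is contractible.
    Its interior $U$ is $((0,1], \{1\})^K$, which is homeomorphic to $C(K)$.

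    We say that a smooth $\F$-valued function $u$ on an invariant open set has \emph{weight $i$} if $u(\gamma x) = \gamma_i u(x)$ for all $\gamma \in G$.
    In a chart, put $a_i = v_i$ for $i \in \sigma$ and $a_i = g_i$ for $i \notin \sigma$.
    We claim that a function $u$ of weight $i$ on an invariant open subset of the chart is $a_i$ times a unique invariant smooth function.
    This is clear for $i \notin \sigma$.
    For $i \in \sigma$, the restriction of $u$ to the points with $g = 1$ and $v \in \R^\sigma$ is odd in $v_i$ and even in the other $v_j$.
    Hence, it is $v_i$ times a smooth function of $y$ and the squares $v_j^2$, and the claim follows by equivariance.

    By the claim, the functions of weight $i$ are the sections of a smooth $\F$-line bundle over $Q$.
    This bundle is trivial because $Q$ is contractible.
    Thus, there is a function $u_i \colon M \to \F$ of weight $i$ which, in every chart, is $a_i$ times a nowhere zero invariant function.
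    The zero set of $u_i$ is the fixed set of $G_i$, and $|u_i|^2 = f_i \circ \pi$ for a smooth function $f_i$ on $Q$.

    The flow of an inward pointing vector field embeds $Q$ smoothly in $U$.
    We identify $Q$ with its image, and we extend each $f_i$ to a smooth function on $U$.
    Put $\iota = (\pi, u_1, \dots, u_m)$, so that $F \circ \iota = 0$.

    If $\iota(x) = \iota(x')$, then $x' = \gamma x$ for some $\gamma \in G$, and $\gamma_i = 1$ whenever $u_i(x) \neq 0$.
    Hence, $\gamma$ fixes $x$, and $\iota$ is injective.
    Now take a chart centered at $x$.
    The kernel of $d\pi_x$ consists of the $v$- and $g$-directions, and on this kernel $du_i$ is a nonzero multiple of $da_i$.
    Therefore, $\iota$ is an immersion, and it is an embedding since $M$ is compact.

    Suppose that $\sum_i c_i \, dF_i = 0$ at $\iota(x)$.
    For $i \notin \sigma$, we have $u_i(x) \neq 0$, and differentiating in $z_i$ gives $c_i = 0$.
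    For $i \in \sigma$, the function $f_i$ is the coordinate $|v_i|^2$ of $Q$ multiplied by a positive function.
    Hence, the differentials $df_i$ with $i \in \sigma$ are linearly independent at $\pi(x)$, and the remaining $c_i$ vanish too.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:equi}]
    With any equivariant smooth structure, $M$ embeds smoothly in $\R^{N+1}$.
\end{theorem}
\begin{proof}
    We identify $M$ with $\iota(M)$, which has codimension $m$ in $U \times \F^m$.
    For $\varepsilon \in \R$, define $F^\varepsilon \colon U \times \F^m \to \R^m$ by
    $$
        F_i^\varepsilon(q, z) = |z_i|^2 - f_i(q) - \varepsilon \re z_{i+1}, \quad \text{where } z_{m+1} = 0.
    $$
    Let $\rho$ be the retraction of a tubular neighborhood of $M$ onto $M$.
    By Lemma~\ref{lem:equations}, the map
    $$
        (q, z, \varepsilon) \longmapsto \bigl( \rho(q, z), F^\varepsilon(q, z), \varepsilon \bigr) \in M \times \R^m \times \R
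    $$
    is a local diffeomorphism at each point of the compact set $M \times \{0\}$, and it is injective on this set.
    Hence, it maps a neighborhood of $M \times \{0\}$ diffeomorphically onto a neighborhood of $M \times \{0\} \times \{0\}$.
    For a small $\varepsilon > 0$, the preimage of $M \times \{0\} \times \{\varepsilon\}$ gives a smooth embedding of $M$ in $U \times \F^m$ with image in the zero set of $F^\varepsilon$.

    This zero set is contained in
    $$
        \Gamma = \{ F_1^\varepsilon = \dots = F_{m-1}^\varepsilon = 0 \}.
    $$
    The equations of $\Gamma$ can be solved successively for $\re z_2, \dots, \re z_m$.
    Thus, $\Gamma$ is the graph of a smooth function of $q$, $\re z_1$ and, if $\F = \C$, the imaginary parts of $z_1, \dots, z_m$.
    It is therefore a submanifold diffeomorphic to $U \times \R^{N-n+1}$.

    It remains to identify this manifold.
    It is homeomorphic to $E \times \R$, and hence to $\R^{N+1}$ by Lemma~\ref{lem:local}.
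    A Euclidean space of dimension other than four has a unique smooth structure up to diffeomorphism~\cite{Moise, Stallings}.
    This finishes the proof if $N \neq 3$.
    If $N = 3$, then $n \leq 3$, and $U$ is homeomorphic to $\R^n$ by Lemma~\ref{lem:local}.
    Hence, $U$ is diffeomorphic to $\R^n$, and $\Gamma$ is diffeomorphic to $\R^4$.
\end{proof}

\begin{example}
    Let $K$ be dual to a simple $n$-polytope whose $m$ facets are given by affine inequalities $f_i(q) \geq 0$ on $\R^n$.
    The equations $|z_i|^2 = f_i(q)$ are transverse, and they define $\cZ_K$ with its usual smooth structure~\cite[Sections~6.1 and~6.2]{BP}.
    Define polynomials in $(q, s, w) \in \R^n \times \R \times \R^m$ by
    $$
        p_1 = s, \qquad p_{i+1} = \varepsilon^{-1} \bigl( p_i^2 + w_i^2 - f_i(q) \bigr) \quad (1 \leq i \leq m).
    $$
    The substitution $z_i = p_i + \sqrt{-1}\, w_i$ identifies $\{p_{m+1} = 0\}$ with the zero set of $F^\varepsilon$.
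    Some linear combination of the $f_i$ with positive coefficients is constant, so the zero sets of $F^\varepsilon$ are uniformly bounded for $0 \leq \varepsilon \leq 1$.
    For small $\varepsilon > 0$, they therefore lie in the neighborhood used in the proof above.
    Hence, the real algebraic hypersurface $\{p_{m+1} = 0\}$ is diffeomorphic to $\cZ_K$.
    Omitting the variables $w_i$ gives $\RZ_K$.
\end{example}

\begin{example}
    Let $K$ be dual to the right-angled hyperbolic $120$-cell.
    Then $\RZ_K$ is a closed hyperbolic $4$-manifold on which $(\Z_2)^{120}$ acts by isometries.
    By Theorem~\ref{thm:equi}, this hyperbolic manifold embeds smoothly in $\R^5$.
\end{example}

The next example uses the splitting
\begin{equation}\label{eq:split}
    \Sigma \DS \simeq \bigvee_{\varnothing \neq J \subseteq [m]} \Sigma^{2 + \sum_{j \in J} (d_j - 1)} |K_J|
\end{equation}
of~\cite[Theorem~2.21]{BBCG}, where $K_J$ is the full subcomplex on $J$.

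\begin{example}\label{ex:exotic}
    Let $k \equiv 2 \pmod 3$, so that $7$ divides $2^{2k-1} - 1$.
    Milnor~\cite[Sections~8 and~9]{Milnor} showed that, for the Moore space $Y = S^{4k-1} \cup_7 e^{4k}$, the homomorphism $[Y, B\mathrm{O}] \to [Y, B\mathrm{Top}]$ has a nonzero kernel.
    Take such a $k$ large enough that $S^1 \cup_7 e^2$ has a triangulation $L$ with $4k - 3$ vertices.

    Following the idea by which Bosio and Meersseman~\cite{BM} produce torsion, we make $L$ a full subcomplex of a polytopal sphere $K$.
    To do so, start from the boundary of the simplex on the vertices of $L$, and subdivide it stellarly at every minimal nonface of $L$.
    By~\eqref{eq:split}, the space $\Sigma^{4k-1} |L| \simeq \Sigma Y$ is a wedge summand of $\Sigma \cZ_K$.
    Since $B\mathrm{O} \to B\mathrm{Top}$ is a map of infinite loop spaces~\cite{BV}, there is a nonzero class $\xi$ in the kernel of $[\cZ_K, B\mathrm{O}] \to [\cZ_K, B\mathrm{Top}]$.

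    The stable tangent microbundle of $\cZ_K$ is trivial, so $\xi$ is a lift of it to $B\mathrm{O}$.
    In dimensions at least five, every such lift is the stable tangent bundle of a smooth structure~\cite[Essay~IV, Theorem~10.1]{KS}.
    With this smooth structure, $\cZ_K$ is not stably parallelizable, and hence it is not diffeomorphic to a hypersurface.
\end{example}

\section{Parallelizability}

In this section, cohomology has coefficients in $\Z_2$, and $b(Y) = \dim H^\ast(Y)$.
We use the following criterion of Kervaire~\cite{Kervaire} and of Bredon and Kosinski~\cite{BK}.

\begin{theorem}\label{thm:BK}
    Let $Y$ be a closed connected stably parallelizable manifold of dimension $N \geq 1$.
    For even $N$, it is parallelizable if and only if $\chi(Y) = 0$.
    For odd $N$, it is parallelizable if and only if $N \in \{1, 3, 7\}$ or the semicharacteristic $b(Y)/2$ is even.
\end{theorem}

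We record two elementary facts about $M = \DS$.
Give each disk $D^{d_i}$ three cells, of dimensions $0$, $d_i - 1$ and $d_i$.
A cell of $\prod_i D^{d_i}$ that is not in $M$ has at least two top cells among its factors.
Hence, $M$ is connected, and it is simply connected if every $d_i$ is at least $2$.

Next, $M$ is the union of the sets
$$
    M_\sigma = \prod_{i \in \sigma} D^{d_i} \times \prod_{i \notin \sigma} S^{d_i - 1} \qquad (\sigma \in K),
$$
and $M_\sigma \cap M_\tau = M_{\sigma \cap \tau}$.
If every $d_i$ is even and $K$ is not a simplex, then every $M_\sigma$ has an odd-dimensional sphere as a factor.
In this case, $\chi(M) = 0$ by inclusion and exclusion.

The proof of the next proposition detects a parity through the rank of an alternating form, in the manner of Lusztig, Milnor and Peterson~\cite{LMP}.

\begin{proposition}\label{prop:four}
    Let $K$ be a generalized homology sphere that is not the boundary of a simplex.
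    Then $b(\DS)$ is divisible by $4$ for all $d_1, \dots, d_m$.
\end{proposition}
\begin{proof}
    The only $(n-1)$-dimensional complex with at most $n+1$ vertices and nonzero reduced homology in degree $n-1$ is the boundary of a simplex.
    Hence, $m \geq n + 2$.
    By~\eqref{eq:split}, the number $b(\DS)$ does not depend on $d_1, \dots, d_m$, so we are free to choose them.
    Take $d_2 = \dots = d_m = 2$, and choose $d_1 \in \{2, 4\}$ so that $N$ is $4k$ or $4k+1$ for some $k \geq 1$.
    Then $M = \DS$ is a closed simply connected topological manifold with $\chi(M) = 0$.

    Assume that $N = 4k$.
    Since $\chi(M) = 0$, the number $b(M)$ is twice the sum of the Betti numbers of odd degree.
    Poincar\'e duality matches the odd degrees in pairs, because the middle degree is even.
    Hence, $b(M)$ is divisible by $4$.

    Assume that $N = 4k+1$.
    Regard $D^{d_i}$ as the unit ball of $\C^{d_i/2}$.
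    The circle acts freely on $M$ by scalar multiplication, and $M \to B = M/S^1$ is a principal bundle.
    Let $e \in H^2(B)$ be the reduction of its Euler class, and let $r$ be the rank of multiplication by $e$ on $H^\ast(B)$.
    The Gysin sequence gives
    $$
        b(M) = 2 \bigl( b(B) - r \bigr).
    $$
    We show that $b(B)$ and $r$ are both even.

    Let $\sigma \in K$.
    At least two indices lie outside $\sigma$, so there is $j \notin \sigma$ with $j \neq 1$.
    Normalizing the $j$th coordinate to be $1$ identifies $M_\sigma / S^1$ with the product of the other factors of $M_\sigma$.
    One of these factors is an odd-dimensional sphere, and thus $\chi(M_\sigma / S^1) = 0$.
    The compact semialgebraic sets $M_\sigma / S^1$ cover $B$, so inclusion and exclusion give $\chi(B) = 0$.
    Therefore, $b(B)$ is even.

    The space $B \times S^1$ is locally homeomorphic to $M$, so it is a closed topological manifold.
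    It is orientable, since $B \times \R$ is simply connected and its translations are isotopic to the identity.
    Let $\theta$ generate $H^1(S^1)$, and put $\ell(a) = \langle a \theta, [B \times S^1] \rangle$ for $a \in H^\ast(B)$.
    By the K\"unneth formula and Poincar\'e duality, $H^\ast(B)$ vanishes above degree $4k$, and the pairing $(a, a') \mapsto \ell(aa')$ on $H^\ast(B)$ is nondegenerate.
    Hence, $r$ is the rank of the symmetric bilinear form
    $$
        \beta(a, a') = \ell(a a' e).
    $$
    Moreover, $\ell \circ \Sq^1 = 0$, because $(\Sq^1 a)\theta = \Sq^1(a\theta)$ and $B \times S^1$ is orientable.

    The function $a \mapsto \beta(a, a)$ is additive, and it vanishes on homogeneous classes of degree other than $2k-1$.
    Let $a$ have degree $2k - 1$.
    Then $a^2 = \Sq^{2k-1} a = \Sq^1 \Sq^{2k-2} a$.
    Since $e$ comes from an integral class, $\Sq^1 e = 0$, and we get
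    $$
        \beta(a, a) = \ell \bigl( \Sq^1 ( e \cdot \Sq^{2k-2} a ) \bigr) = 0.
    $$
    Thus, $\beta$ is alternating, and its rank $r$ is even.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:par}]
    Let $M = \DS$ carry a stably parallelizable smooth structure.
    If $K$ is the boundary of a simplex, then $M$ is homeomorphic to $S^N$, and it is parallelizable if and only if $N \in \{1,3,7\}$.
    Otherwise, $M$ is parallelizable if and only if $\chi(M) = 0$.
\end{theorem}
\begin{proof}
    If $K$ is the boundary of a simplex, then $M$ is the boundary of $\prod_i D^{d_i}$, which is a sphere.
    Then $b(M) = 2$, and $\chi(M) = 2$ for even $N$, so Theorem~\ref{thm:BK} gives the first assertion.

    Suppose that $K$ is not the boundary of a simplex.
    For even $N$, the assertion is Theorem~\ref{thm:BK}.
    For odd $N$, we have $\chi(M) = 0$, and $b(M)/2$ is even by Cai's criterion and Proposition~\ref{prop:four}.
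    Hence, $M$ is parallelizable by Theorem~\ref{thm:BK}.
\end{proof}

\begin{example}
    Let $K$ be the join of a $4$-cycle with a triangulation of the Poincar\'e homology sphere, and let $m$ be its number of vertices.
    Choi and Jang showed that $\cZ_K$ has no equivariant smooth structure~\cite[Example~4.2]{CJ}.
    Here $n = 6$ and $\chi(\cZ_K) = 0$.
    By Theorems~\ref{thm:main} and~\ref{thm:par}, the manifold $\cZ_K$ is nevertheless homeomorphic to a parallelizable smooth hypersurface of $\R^{m+7}$.
\end{example}

\end{document}
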